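\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{algorithm}[theorem]{Algorithm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\cost}{\operatorname{cost}}

\title{A Sharp Hierarchy for Regret Minimization in Parametric Bandits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a structured multi-armed bandit problem, the expected payoff function is known
to lie in a given class. Two regret rates recur throughout the theory, $\log t$ and
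$\sqrt t$, and Kleinberg and Slivkins proved that for Lipschitz classes essentially
nothing lies between them. Which rates are possible for parametric classes? We answer
this question for every problem whose payoff is a real-analytic function of the arm and of
a finite-dimensional parameter, both ranging over compact subanalytic sets. The optimal
instance-dependent regret is either one of
$t^{1/2},t^{1/3},t^{1/4},\ldots$, up to a constant factor, or it is below every
$f\in\omega(\log t)$. All of these cases occur, and the exponent is determined by an order
of vanishing. The nearly logarithmic case holds if and only if countably many arms contain
an optimal arm for all instances with any given optimal payoff. We also split the instances
into finitely many strata and give one algorithm that attains the rate of each stratum. No
algorithm improves on a polynomial rate outside a null subset of its stratum.

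For linear and generalized linear bandits on subanalytic sets, the hierarchy collapses to a
dichotomy between $\log t$ and $\sqrt t$. Without regularity it dissolves: every exponent in
$(0,\frac12)$ is optimal for some linear bandit in the plane. Finally, we characterize the optimal
exponent of every compact class of subpolynomial metric entropy, analytic or not, by a quantity that
involves neither noise nor adaptivity.
\end{abstract}

\section{Introduction}

In the stochastic multi-armed bandit (MAB) problem, an algorithm picks one arm in each
round and sees a noisy payoff for that arm alone. It is judged by its \emph{regret} $R(t)$:
how much less than the best arm it earns in $t$ rounds, in expectation. With finitely many arms,
the asymptotics of regret are well understood. Lai and Robbins~\cite{LR} showed that it
grows like $\log t$, and Graves and Lai~\cite{GL} found the leading constant when a known structure
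links the payoffs of different arms.

When the arms form a continuum, even the order of growth on a fixed instance has been worked out
one structure at a time. For linear payoffs, regret is polylogarithmic on a polytope and of order
$\sqrt t$ on a ball~\cite{DHK,RT}. In parametric pricing it is $\log t$ or $\sqrt t$, depending on
whether near-optimal prices reveal the demand curve~\cite{BR,KZ}. For Lipschitz payoffs,
Kleinberg and Slivkins~\cite{KS} proved a dichotomy. If the completion of the metric space is compact and
countable, then regret can be kept below any $f\in\omega(\log t)$. Otherwise no rate in $o(\sqrt t)$ is
achievable. They left open whether their ideas extend to other formulations, the linear
one among them.

So the same two rates keep appearing, but for parametric models we have no general
account of why. This raises the following questions.
\begin{itemize}
\item Which growth rates can be optimal for a parametric bandit problem? Is there always a gap
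between $\log t$ and $\sqrt t$? What feature of a problem selects its rate?
\end{itemize}

\paragraph{Our contributions.}
A \emph{problem} consists of a compact metric space $X$ of arms and a class $\F$ of continuous
expected payoff functions on $X$, called \emph{instances}. We write $\mu^*=\max_X\mu$ for the optimal
payoff of $\mu$, and $\Delta_\mu(x)=\mu^*-\mu(x)$ for the \emph{gap} of arm $x$. We use the notion of
tractability from~\cite{KS}.

\begin{definition}
A problem is \emph{$f(t)$-tractable} if a single algorithm has regret $R_\mu(t)=O_\mu(f(t))$ on every
instance $\mu\in\F$. The constant may depend on $\mu$.
\end{definition}

\begin{definition}
A problem is \emph{analytic} if $\F=\{\mu_\theta:\theta\in\Theta\}$, where $X$ and $\Theta$ are compact
subanalytic subsets of Euclidean spaces and $(\theta,x)\mapsto\mu_\theta(x)$ is real-analytic on a
neighborhood of $\Theta\times X$.
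\end{definition}

Every compact set defined by finitely many polynomial or analytic inequalities is subanalytic. So the
definition covers linear, logistic, polynomial and low-rank bandits, the usual parametric demand models, and
neural networks with analytic activations. We assume no convexity, no identifiability of $\theta$, and no
uniqueness of the optimal arm. The rate of such a problem is governed by a single integer.

\begin{definition}\label{def:index}
A \emph{level family} is an analytic map $\psi$ from an open subset of some $\R^m$ into $\Theta$ such that
$\mu^*_{\psi(v)}$ does not depend on $v$. For each arm, its gap under $\mu_{\psi(v)}$ is a nonnegative analytic
function of $v$, so it vanishes at a given point to an even or infinite order. The \emph{order} of $\psi$ at
that point is the largest such order over all arms. The \emph{index} of the problem is
\[
k=1+\tfrac12\,(\text{the smallest order of any level family at any point})\ \in\ \{2,3,4,\ldots\}\cup\{\infty\}.
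\]
\end{definition}

\begin{theorem}\label{thm:main}
Consider an analytic problem of index $k$. If $k<\infty$, then the problem is $t^{1/k}$-tractable, and it is not
$g(t)$-tractable for any $g\in o(t^{1/k})$. If $k=\infty$, then it is $f(t)$-tractable for every $f\in\omega(\log t)$.
\end{theorem}

Thus the possible rates form a discrete hierarchy. For example, no analytic problem has optimal regret
$t^{2/5}$, $t^{2/3}$, $\sqrt{t\log t}$ or $\log^2t$. Every level of the hierarchy occurs, even for payoffs that are concave
and quadratic in the arm. Take
\[
\mu_\theta(x)=-\bigl(\theta^n+x_{n-1}\theta^{n-1}+\cdots+x_0\bigr)^2,\qquad \theta\in[0,1],\quad x\in[-2^n,2^n]^n .
\]
The optimal payoff is always $0$. The square of a monic polynomial of degree $n$ vanishes to order at most $2n$, and
at each $\theta_0$ some arm has gap $(\theta-\theta_0)^{2n}$. So the index is $n+1$. In the case $k=\infty$, one cannot
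replace $\omega(\log t)$ by $\log t$ (Proposition~\ref{prop:log}).

Theorem~\ref{thm:main} describes the hardest instances of a problem. The next theorem assigns a rate to every
instance.

\begin{theorem}\label{thm:strata}
The class $\F$ of an analytic problem can be partitioned into finitely many \emph{strata}. Each stratum $M$ is
parametrized analytically by an open subset of a Euclidean space and carries an index $k_M\in\{2,3,\ldots\}\cup\{\infty\}$, so that:
\begin{itemize}
\item[(a)] For each $f\in\omega(\log t)$, a single algorithm has regret $O_\mu(t^{1/k_M})$ at every instance of every
stratum with $k_M<\infty$, and regret $O_\mu(f(t))$ at every other instance.
\item[(b)] For any algorithm and any stratum with $k_M<\infty$, Lebesgue-almost every instance $\mu\in M$ satisfies
$\limsup_t R_\mu(t)/t^{1/k_M}>0$.
\end{itemize}
\end{theorem}

An exceptional set in (b) is unavoidable, since an algorithm can always favor one particular instance. As in the
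Lipschitz setting, the nearly logarithmic case is a matter of countability.

\begin{theorem}\label{thm:countable}
For an analytic problem, the following are equivalent:
(i) the index is infinite;
(ii) for every $u\in\R$, some finite set of arms contains an optimal arm of every instance with $\mu^*=u$;
(iii) the same holds with ``countable'' in place of ``finite''.
\end{theorem}

The hierarchy also explains why the intermediate rates are seldom seen.

\begin{corollary}\label{cor:dichotomy}
The index of an analytic problem is $2$ or $\infty$ in each of the following cases.
\begin{itemize}
\item[(a)] Every instance has a unique optimal arm, which is interior to $X$, and the Hessian of the payoff at that arm
is negative definite.
\item[(b)] $\Theta$ is the unit ball and $\mu_\theta(x)=g(\langle\theta,x\rangle)$, with $g$ analytic and $g'>0$. Here the index is
$\infty$ if and only if the convex hull of $X$ is a polytope.
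\end{itemize}
\end{corollary}

Part (b) extends the dichotomy of~\cite{KS} to linear bandits on all compact subanalytic sets. It does not extend to all
compact sets.

\begin{theorem}\label{thm:plane}
For every $\gamma\in(0,\frac12)$ there is a compact set $X\subset\R^2$ such that the linear bandit problem on $X$, with $\theta$ in the
unit disk, is $t^\gamma$-tractable and is not $g(t)$-tractable for any $g\in o(t^\gamma)$.
\end{theorem}

Outside the analytic world the spectrum is therefore continuous, but the exponent can still be determined. We introduce the
\emph{refutation cost} of a class. It is the regret that a fixed schedule of arms must pay before it tells the true instance apart from a
given guess.

\begin{theorem}\label{thm:general}
Let $\F$ be a class of continuous functions $X\to[0,1]$ that is compact in the sup-norm and has $\eps$-nets of
size $\exp(\eps^{-o(1)})$. Let $\gamma^*$ be its max-min refutation exponent (Definition~\ref{def:ref}). Then the problem is $t^\gamma$-tractable
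for every $\gamma>\gamma^*$, and for no $\gamma\in[0,\gamma^*)$.
\end{theorem}

This covers every class that is H\"older-continuous in finitely many compactly supported parameters, including linear bandits on
arbitrary compact sets. It does not cover the Lipschitz class on an interval, whose entropy is polynomial.

\paragraph{Connection to real-analytic geometry.}
Three observations lie behind Theorem~\ref{thm:main}. First, an algorithm learns the optimal payoff for free, simply by playing well. So only
the uncertainty within a level family is costly. Second, the square root of a smooth nonnegative function is Lipschitz. Applied to the gap, this shows
that locating the parameter within a level family to accuracy $\eps$ costs regret of order $\eps^{-2}$, whichever arms are used. Third, the best arm
for an $\eps$-ball of parameters has gap of order $\eps^{2j}$ for an \emph{integer} $j$. Balancing $\eps^{-2}$ against $t\eps^{2j}$ gives $t^{1/(j+1)}$.

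To turn this into an algorithm we need coordinates that separate the free information from the costly information.

\begin{definition}
A \emph{chart} is an analytic map $\sigma:U\to\Theta$ such that $\mu^*_{\sigma(u,v)}=u$. Here $U$ is an open subset either of $\R\times\R^m$ or of
$\{u_0\}\times\R^m$, with $m\ge0$. For $z=(u,v)\in U$, let $\ord(z)$ be the order at $v$ of the level family $\sigma(u,\cdot)$.
\end{definition}

\begin{lemma}\label{lem:strata}
The class $\F$ of an analytic problem is a disjoint union of finitely many strata $M=\{\mu_{\sigma(z)}:z\in U\}$, where each $\sigma:U\to\Theta$ is a chart such that:
\begin{itemize}
\item[(i)] there are arms $a_1,\ldots,a_m$ with $v=(\mu_{\sigma(u,v)}(a_1),\ldots,\mu_{\sigma(u,v)}(a_m))$ throughout $U$;
\item[(ii)] $\ord(z)$ is constant on $U$;
\item[(iii)] each slice $\{v:(u,v)\in U\}$ has finitely many connected components.
\end{itemize}
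\end{lemma}

These are the strata of Theorem~\ref{thm:strata}, with $k_M=1+\frac12\ord(z)$. The lemma is the only place in the proof of Theorem~\ref{thm:main} where we use that
$X$ and $\Theta$ are subanalytic.

\paragraph{Accessing the problem.}
Algorithms know the problem, are Borel functions of the history and of a random seed, and do not know the horizon. Our results concern regret only, and
we make no claim about computation. Given the strata, the analytic algorithm uses nothing but sample averages, a membership test, and a map that
returns an arm of largest order of vanishing.

\paragraph{Related work and discussion.}
The closest work is~\cite{KS} and its journal version~\cite{KSU}. From there we take the notion of tractability and the idea of spending $\omega(\log t)$ rounds to find out which
part of the class contains the instance. The exponent in Theorem~\ref{thm:general} is modeled on their max-min-covering dimension. For recent
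instance-dependent Lipschitz bounds, see~\cite{PP}. The theory of instance-optimal regret for general structures~\cite{GL,CMP,LS17,WF} determines constants
in front of $\log t$, but it assumes finitely many arms or a positive minimum gap. Theorem~\ref{thm:strata} is a counterpart for a continuum of arms, at the level of rates.

Several of our ingredients are known in particular models. Lower bounds of order $\sqrt t$ that charge information to regret appear in~\cite{DHK,BR,KZ,Shamir}.
Logarithmic regret from informative near-optimal play appears in~\cite{MRT,BR}, and forced exploration followed by greedy play in~\cite{RT}. The inequality for square
roots is due to Glaeser~\cite{Glaeser}. What is new here, to our knowledge, is that these mechanisms are the only ones for all analytic problems, and that they
produce exactly the exponents $1/k$.

Other classification theorems concern minimax regret, where the constant may not depend on the instance. Finite partial monitoring games fall into four
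classes~\cite{Bartok}. Liu~\cite{Liu} recently classified the minimax regret of adaptive LQG control by a rational geometric exponent, and gave an example
with rate $T^{1/3}$. For general classes, the decision-estimation coefficient determines the minimax regret up to an entropy factor~\cite{FKQR,FGH,GR,Chen}. With noisy payoffs,
those lower bounds on regret take effect at the scale $\sqrt T$ and above. The refutation cost has no such restriction, although our entropy factor is quadratic. It is a
noisy, cost-weighted relative of the extended teaching dimension~\cite{Heg} and the haystack dimension~\cite{AKS}. We borrow the halving argument from that line of work, and
the idea of running an algorithm on a reference model from~\cite{FGH,GR}.

Two questions remain open. We do not separate bounded, logarithmic and barely superlogarithmic regret when $k=\infty$, and we do not determine the leading
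constants when $k<\infty$.

\paragraph{Organization of the paper.}
Section~\ref{sec:prelim} contains preliminaries. Section~\ref{sec:lower} proves the lower bound and Section~\ref{sec:upper} gives the algorithm, which completes
Theorems~\ref{thm:main} and~\ref{thm:strata}. Section~\ref{sec:log} treats the logarithmic case and the dichotomies. Sections~\ref{sec:plane} and~\ref{sec:general} prove
Theorems~\ref{thm:plane} and~\ref{thm:general}. The appendices contain a reduction to compact pieces, the KL-divergence arguments, and the proof of Lemma~\ref{lem:strata}.

\section{Preliminaries}\label{sec:prelim}

\paragraph{The bandit model.}
Playing arm $x_s$ in round $s$ yields the payoff $\mu(x_s)+\zeta_s$, where the $\zeta_s$ are independent standard Gaussians. The regret is
$R_\mu(t)=\E\sum_{s\le t}\Delta_\mu(x_s)$. For a fixed algorithm and a fixed $t$, it is continuous in $\mu$ in the sup-norm, by Pinsker's inequality. We write $R_\theta$ for $R_{\mu_\theta}$.
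The letters $c$ and $C$ denote positive constants that may change from line to line.

The proofs of Theorems~\ref{thm:main} and~\ref{thm:strata} use only two properties of the noise: it is sub-Gaussian, and the KL-divergence between two payoff distributions
is at most a constant times the squared difference of their means. So these theorems also hold for 0-1 payoffs with means bounded away from $0$ and $1$.

\paragraph{Charts.}
For a chart $\sigma:U\to\Theta$ and $z=(u,v)\in U$, put
\[
F(z,x)=u-\mu_{\sigma(z)}(x)\ \ge\ 0 .
\]
This is the gap of arm $x$, and it is jointly analytic. We have $\ord(z)\ge l$ if and only if some arm satisfies $\partial_v^\alpha F(z,x)=0$ for all $|\alpha|<l$. The sets
of such arms are compact and nested, so some arm attains $\ord(z)$ even when it is infinite. An optimal arm gives $\ord(z)\ge2$. If $m=0$ then $\ord(z)=\infty$. Every level family is a
chart of the second kind. Boxes, interiors and Lebesgue measure refer to the affine space in which $U$ is open.

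\begin{lemma}[Glaeser's inequality]\label{lem:glaeser}
For every compact box $Q\subset U$ there is a constant $L$ such that
$\bigl|\sqrt{F(z,x)}-\sqrt{F(z',x)}\bigr|\le L|z-z'|$ for all $z,z'\in Q$ and $x\in X$.
\end{lemma}

\begin{proof}
Choose $\rho>0$ so that the closed $\rho$-neighborhood $Q^+$ of $Q$ lies in $U$. Let $K>0$ bound both $\|\nabla_z^2F\|$ and $|\nabla_zF|/\rho$ on $Q^+\times X$. Fix $z\in Q$ and
$x\in X$, and let $p=\nabla_zF(z,x)$. The segment from $z$ to $z-p/K$ lies in $Q^+$, so
\[
0\le F(z-p/K,x)\le F(z,x)-|p|^2/(2K).
\]
Hence for every $\eta>0$ the gradient of $\sqrt{F+\eta}$ has norm at most $\sqrt{K/2}$ on $Q$. Let $\eta\to0$.
\end{proof}

\paragraph{Combining algorithms.}
The following lemma, proved in Appendix~\ref{app:glue}, lets us treat a class one compact piece at a time.

\begin{lemma}\label{lem:glue}
Let $P_1,P_2,\ldots$ be sets of continuous functions on $X$ that are compact in the sup-norm, let $\A_1,\A_2,\ldots$ be algorithms, and let $f\in\omega(\log t)$. There is an
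algorithm with the following property. If $l$ is the least index with $\mu\in P_l$, then its regret on $\mu$ exceeds that of $\A_l$ by at most $O_\mu(f(t))$.
\end{lemma}

\section{Lower bounds via a level family}\label{sec:lower}

This section proves the following local statement.

\begin{theorem}\label{thm:lower}
Let $\sigma$ be a chart with $\ord(z_0)=2j<\infty$. Then $z_0$ has a neighborhood in which, for any algorithm, almost every $z$ satisfies
$\limsup_t R_{\sigma(z)}(t)/t^{1/(j+1)}>0$.
\end{theorem}

We look for a few instances that have no good arm in common and that cannot be told apart without paying regret.

\begin{definition}
Let $\mu_1,\ldots,\mu_N$ be instances, and let $G=\sum_i\Delta_{\mu_i}$. They form a \emph{$(\delta,\lambda)$-cluster} if, for all arms $x$ and all $i,i'$,
\[
G(x)\ge\delta\qquad\text{and}\qquad(\mu_i(x)-\mu_{i'}(x))^2\le\lambda\,G(x).
\]
\end{definition}

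\begin{lemma}\label{lem:cluster}
For any $(\delta,\lambda)$-cluster, any algorithm and any $t$, we have
$\max_iR_{\mu_i}(t)\ge\min(t\delta,1/\lambda)/(2N^4)$.
\end{lemma}

The proof is in Appendix~\ref{app:KL}. Our clusters are small grids inside a level family. Let $Z=\{0,1,\ldots,2j\}^m$ and $N=|Z|$. For $z=(u,v)$, $\eps>0$ and $w\in Z$,
write $z_w=(u,v+\eps w)$.

\begin{lemma}\label{lem:grid}
There are a compact box $Q\subset U$ with $z_0$ in its interior and constants $c,C,\eps_0>0$ with the following property. If $\eps\le\eps_0$ and all the points $z_w$ lie in $Q$, then
the instances $\mu_{\sigma(z_w)}$, $w\in Z$, form a $(c\eps^{2j},C\eps^2)$-cluster.
\end{lemma}

\begin{proof}
Since $\ord(z_0)=2j$, the sum $\sum_{|\alpha|\le2j}|\partial_v^\alpha F(z_0,x)|$ is positive for every arm $x$. By compactness of $X$, this sum stays above a positive constant on $Q\times X$ for
some box $Q$ around $z_0$.

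Fix $z\in Q$ and $x\in X$. By Taylor's theorem $F(z_w,x)=p(w)+O(\eps^{2j+1})$, uniformly in $z$ and $x$, where
\[
p(w)=\sum_{|\alpha|\le2j}\eps^{|\alpha|}\,\partial_v^\alpha F(z,x)\,w^\alpha/\alpha! .
\]
For $\eps\le1$, the absolute values of the coefficients of $p$ sum to at least $c\eps^{2j}$. No nonzero polynomial of degree at most $2j$ vanishes on $Z$. So $\sum_{w\in Z}|p(w)|$ is a norm on such
polynomials, and by equivalence of norms it is at least $c\eps^{2j}$. For small $\eps$ this dominates the remainder. Since $F\ge0$, we get $G(x)=\sum_wF(z_w,x)\ge c\eps^{2j}$.

All the instances have optimal payoff $u$, so their payoffs differ by the same amounts as their gaps. For $w\ne w'$, Lemma~\ref{lem:glaeser} gives
\[
\bigl(F(z_w,x)-F(z_{w'},x)\bigr)^2\le L^2\eps^2|w-w'|^2\Bigl(\sqrt{F(z_w,x)}+\sqrt{F(z_{w'},x)}\Bigr)^2\le C\eps^2G(x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
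Fix an algorithm. Given $t$, put $\eps=t^{-1/(2j+2)}$, so that $t\eps^{2j}=\eps^{-2}=t^{1/(j+1)}$. Let
\[
E_t=\{z\in Q:\ R_{\sigma(z)}(t)\ge c_1t^{1/(j+1)}\}.
\]
This set is closed. By Lemmas~\ref{lem:cluster} and~\ref{lem:grid}, we can choose $c_1>0$ so that for large $t$, every grid $\{z_w\}$ contained in $Q$ meets $E_t$.

Let $B$ be a compact box in the interior of $Q$. For large $t$ it is covered by the $N$ translates $E_t-(0,\eps w)$. Therefore $|B|\le N|E_t\cap B|+O(\eps)$, where $|\cdot|$ is Lebesgue
measure. By Fatou's lemma, the set $E$ of points that lie in infinitely many $E_t$ satisfies $|E\cap B|\ge|B|/N$. This holds for every such $B$, so the complement of $E$ has no density point in the
interior of $Q$. By the Lebesgue density theorem, almost every point of $Q$ lies in $E$.
\end{proof}

\section{Tractability for analytic problems}\label{sec:upper}

Fix a stratum from Lemma~\ref{lem:strata}, with chart $\sigma:U\to\Theta$, arms $a_1,\ldots,a_m$ and order $2j$, where $1\le j\le\infty$. We first solve the problem locally.

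\begin{theorem}\label{thm:local}
Every point of $U$ is interior to a compact box $Q\subset U$ for which some algorithm has regret $O(t^{1/(j+1)})$ on all the instances $\mu_{\sigma(z)}$, $z\in Q$. If $j=\infty$, the bound is
$O(\log t)$.
\end{theorem}

Throughout this section, if $j=\infty$ then we read $|v-\hat v|^{2j}$ and $1/(j+1)$ as $0$. The key is a rule that converts an estimate $\hat z$ into an arm.

\begin{lemma}\label{lem:arm}
Let $Q_0\subset U$ be a compact box. There are a Borel map $\xi:Q_0\to X$ and a constant $C_0>0$ such that, for all $z=(u,v)$ and $\hat z=(\hat u,\hat v)$ in $Q_0$,
\begin{equation}\label{eq:arm}
F(z,\xi(\hat z))\le C_0\bigl(|u-\hat u|^2+|v-\hat v|^{2j}\bigr).
\end{equation}
\end{lemma}

\begin{proof}
The set of pairs $(\hat z,x)\in Q_0\times X$ with $\partial_v^\alpha F(\hat z,x)=0$ for all $|\alpha|<2j$ is compact, and each $\hat z$ occurs in it. Let $\xi(\hat z)$ be the lexicographically least
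such $x$. This is a Borel function of $\hat z$.

Put $x=\xi(\hat z)$. If $j<\infty$, then $F((\hat u,v),x)\le C|v-\hat v|^{2j}$ by Taylor's theorem, because the derivatives of order $2j$ are bounded on $Q_0\times X$. If $j=\infty$, then
$F((\hat u,v),x)=0$ by analyticity. Finally, Lemma~\ref{lem:glaeser} gives $F((u,v),x)\le2F((\hat u,v),x)+2L^2|u-\hat u|^2$.
\end{proof}

Given a point of $U$, take a box $Q_0$ around it. Then take a smaller box $Q=I\times J\subset Q_0$ around it, on which the right-hand side of~\eqref{eq:arm} is at most $1/(8C_0)$. Here $I$ is the range of
$u$, which may be a single point, and $J$ is the range of $v$.

\begin{algorithm}\label{alg:local}
Phase $i=1,2,\ldots$ has three steps.
\begin{enumerate}
\item If $j<\infty$, play each of $a_1,\ldots,a_m$ exactly $n_i=\lceil2^{i/(j+1)}\rceil$ times, and let $\hat v_i$ be the projection onto $J$ of the vector of sample averages. If $j=\infty$,
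let $\hat v_i$ be a fixed point of $J$.
\item Let $\hat u_i$ be the projection onto $I$ of the average payoff in step 3 of the previous phase. For $i=1$, use any point of $I$.
\item Play the arm $\xi(\hat u_i,\hat v_i)$ for $2^i$ rounds.
\end{enumerate}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Let $z=(u,v)\in Q$ be the true point, and let $\delta_i$ be the gap of the arm played in step 3 of phase $i$. By the choice of $Q$, we always have $\delta_i\le1/(8C_0)$. The average payoff in that
step is $u-\delta_i+\bar\zeta_i$, where $\E\bar\zeta_i^2=2^{-i}$. Projection does not increase the error, so $|\hat u_{i+1}-u|^2\le2\delta_i^2+2\bar\zeta_i^2$. By~\eqref{eq:arm},
\[
\delta_{i+1}\le C_0\bigl(2\delta_i^2+2\bar\zeta_i^2+|\hat v_{i+1}-v|^{2j}\bigr)\le\tfrac14\delta_i+2C_0\bar\zeta_i^2+C_0|\hat v_{i+1}-v|^{2j}.
\]
If $j<\infty$, Lemma~\ref{lem:strata}(i) gives $\E|\hat v_i-v|^{2j}\le Cn_i^{-j}\le C2^{-i}2^{i/(j+1)}$. So in all cases the regret $r_i=2^i\,\E\delta_i$ of step 3 satisfies
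\[
r_{i+1}\le\tfrac12r_i+C2^{i/(j+1)},
\]
and hence $r_i=O(2^{i/(j+1)})$. Step 1 contributes regret of the same order. At most $1+\log_2t$ phases have begun by time $t$, and summing over them gives the theorem.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:strata} and~\ref{thm:main}]
The domain of each stratum is covered by countably many boxes from Theorem~\ref{thm:local}. Each box gives a compact set of instances. Apply Lemma~\ref{lem:glue} to all these sets, with
$\min(f(t),\log^2t)$ in place of $f(t)$. The strata are disjoint, so the first set that contains $\mu$ belongs to the stratum of $\mu$. Since $k_M=j+1$, this proves Theorem~\ref{thm:strata}(a).
Part (b) follows by covering $U$ with countably many neighborhoods from Theorem~\ref{thm:lower}.

The slices of a chart are level families, so $k_M\ge k$ for every stratum. This gives the upper bounds in Theorem~\ref{thm:main}. For the lower bound, apply Theorem~\ref{thm:lower} to a level family and a
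point that attain the minimum in Definition~\ref{def:index}.
\end{proof}

\section{The logarithmic case: proofs of Theorem~\ref{thm:countable} and Corollary~\ref{cor:dichotomy}}\label{sec:log}

\begin{proof}[Proof of Theorem~\ref{thm:countable}]
Assume (i) and fix $u$. Every stratum has infinite order. So on each connected component of each slice $\{v:(u,v)\in U\}$, the gap of some arm vanishes to infinite order at a point. By
analyticity that arm is optimal on the whole component. There are finitely many strata and components, which proves (ii). Clearly (ii) implies (iii).

Suppose (i) fails. Then some level family has finite order at some point. On a small ball around that point, the gap of every arm is an analytic function that is not identically zero. So each arm is
optimal on a null subset of the ball only, and (iii) fails.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dichotomy}]
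(a) Let $\psi$ be a level family, and let $x^*(v)$ be the optimal arm of $\mu_{\psi(v)}$. It is continuous by uniqueness, and therefore analytic by the implicit function theorem. If $x^*$ is locally constant for
every $\psi$, then the index is infinite. Otherwise its differential is nonzero for some $\psi$ at some $v_0$. Near $v_0$, the gap of the arm $x^*(v_0)$ is at least $c|x^*(v)-x^*(v_0)|^2$, so it vanishes to order exactly $2$.
No other arm is optimal at $v_0$. Hence the index is $2$.

(b) If the convex hull of $X$ is a polytope, its vertices satisfy Theorem~\ref{thm:countable}(ii). Suppose it is not, and let $h(\theta)=\max_{x\in X}\langle\theta,x\rangle$. By cell decomposition (Appendix~\ref{app:strata}),
$h$ is analytic on each of finitely many connected open sets whose union is dense in the ball. On these sets $\nabla h(\theta)$ is the unique optimal arm. If $\nabla^2h$ vanished on all of them, then $h$ would be a maximum of
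finitely many linear functions, and the hull would be a polytope. So $\nabla^2h\ne0$ on some open set, which contains a point $\theta$ with $h(\theta)\ne0$.

By homogeneity, $\langle\nabla h(\theta),\theta\rangle=h(\theta)\ne0$ and $\nabla^2h(\theta)\,\theta=0$. Thus the level set of $h$ through $\theta$ is locally an analytic hypersurface transversal to $\theta$, and
$\nabla^2h(\theta)$ is nonzero on its tangent space. The function $\theta'\mapsto h(\theta')-\langle\theta',\nabla h(\theta)\rangle$ has value zero, gradient zero and Hessian $\nabla^2h(\theta)$ at $\theta$. So its restriction to the
hypersurface vanishes to order exactly $2$. Since $g'>0$, the same holds for the gap of the arm $\nabla h(\theta)$. Hence the index is $2$.
\end{proof}

The slack between $\log t$ and $\omega(\log t)$ is already needed in a very simple problem.

\begin{proposition}\label{prop:log}
The problem $\mu_\theta(x)=2\theta x-x^2$, with $\theta,x\in[0,1]$, has infinite index and is not $(\log t)$-tractable.
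\end{proposition}

The index is infinite because the optimal payoff $\theta^2$ determines $\theta$. The second claim is proved in Appendix~\ref{app:KL}.

\section{A continuum of rates in the plane: proof of Theorem~\ref{thm:plane}}\label{sec:plane}

Write $\gamma=2/(a+2)$ with $a>2$. We build a convex curve that has contact of order $a$ with its tangents along a Cantor set of directions.

\paragraph{Construction.}
Let $K\subset[0,1]$ consist of the numbers with base-4 digits in $\{0,3\}$. Stage $n\ge1$ of the construction of $K$ removes $2^{n-1}$ open intervals of length $2\cdot4^{-n}$. Let $\nu$ put mass
$4^{-(a-1)n}$ at the midpoint of each of them. Its total mass is at most $\frac12$. The arms are
\[
x(r)=(1,0)+\int_{[0,r]}(-w,1)\,d\nu(w),\qquad r\in K .
\]
They form a compact set, because $\nu$ has no atoms in $K$. The payoff is
\[
\langle\theta,x(r)\rangle=\theta_1+\int_{[0,r]}(\theta_2-\theta_1w)\,d\nu(w).
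\]
If $\theta_1\le0$, the integrand is nondecreasing in $w$, so $r=0$ or $r=1$ is optimal. If $\theta_1>0$, the integrand changes from positive to negative at $s=\theta_2/\theta_1$. Then $r=s$ is optimal when $s\in K$. When $s\notin K$,
an optimal $r$ can be found in the countable set $K_0$ that consists of $0$, $1$ and the endpoints of the removed intervals.

For $s,r\in K$, the gap of $x(r)$ under the parameter $(1,s)$ is $D(s,r)=\int_{[s,r]}|s-w|\,d\nu(w)$, where $[s,r]$ is the interval between the two points. Suppose $s$ and $r$ first differ in digit $n$. Then
$2\cdot4^{-n}\le|s-r|\le4\cdot4^{-n}$. The interval $[s,r]$ has mass at most $\sum_{l\ge n}2^{l-n}4^{-(a-1)l}\le2\cdot4^{-(a-1)n}$, and it contains an atom of mass $4^{-(a-1)n}$ at distance at least $4^{-n}$ from $s$. Therefore
\begin{equation}\label{eq:cantor}
\nu([s,r])\le C|s-r|^{a-1},\qquad c|s-r|^a\le D(s,r)\le C|s-r|^a .
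\end{equation}

\paragraph{Algorithmic result.}
The disk is covered by two countable families of compact sets. For $r\in K_0$, take the set on which $x(r)$ is optimal, where zero regret is possible. For $l\ge1$, take the set $P_l$ of points $\lambda(1,s)$ of the disk with
$s\in K$ and $\lambda\ge1/l$.

On $P_l$ we use phases. In phase $i$, play the linearly independent arms $x(0)$ and $x(1)$ exactly $n_i=\lceil2^{\gamma i}\rceil$ times each, and solve for an estimate of $\theta$. Move to the nearest point $\hat\lambda(1,\hat s)$ of $P_l$, which at most
doubles the error. Then play $x(\hat s)$ for $2^i$ rounds. On $P_l$ the coordinate $s$ is a Lipschitz function of $\theta$, so $\E|\hat s-s|^a=O(n_i^{-a/2})$. By~\eqref{eq:cantor}, the phase has regret $O(n_i+2^in_i^{-a/2})=O(2^{\gamma i})$.
Lemma~\ref{lem:glue} now shows that the problem is $t^\gamma$-tractable.

\paragraph{Lower bound.}
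For $s\in K$, let $\phi(s)=\langle(1,s),x(s)\rangle$. This function is Lipschitz and takes values in $[1,\frac32]$. The parameter $\theta(s)=(1,s)/(2\phi(s))$ lies in the disk. Its optimal payoff is $\frac12$, and its gaps are $D(s,r)/(2\phi(s))$.

Let $s'$ be obtained from $s$ by flipping digit $n$, and put $\eps=|s-s'|=3\cdot4^{-n}$. For $r\in K$, let $\rho=\max(|r-s|,|r-s'|)$, so that $\eps/2\le\rho\le1$. By~\eqref{eq:cantor}, the two gaps of $x(r)$ have sum $G\ge c\rho^a\ge c\eps^a$.
Also, $|D(s,r)-D(s',r)|$ is at most $\eps$ times the mass of the smallest interval containing $s$, $s'$ and $r$. So the two payoffs of $x(r)$ differ by at most $C\eps\rho^{a-1}$. Since $2a-2\ge a$, the square of this difference is at most $C\eps^2G$.

Thus $\theta(s)$ and $\theta(s')$ form a $(c\eps^a,C\eps^2)$-cluster. By Lemma~\ref{lem:cluster}, one of them has regret at least $ct_n^\gamma$ at time $t_n=\lceil\eps^{-a-2}\rceil$. Now draw the digits of $s$ independently and uniformly. Flipping a digit preserves
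this distribution, so $R_{\theta(s)}(t_n)\ge ct_n^\gamma$ with probability at least $\frac12$ for each $n$. By Fatou's lemma, some $s$ satisfies this for infinitely many $n$. \qed

\paragraph{Remark.}
Theorem~\ref{thm:main} also needs smoothness in the parameter. The problem $\mu_s(x)=-|x-s|^a$ on $[0,1]$, with $a>2$, has optimal rate $t^{2/(a+2)}$ by the same argument. For the upper bound, estimate $s$ from
$\mu_s(1)-\mu_s(0)=s^a-(1-s)^a$, whose derivative is bounded away from zero. For the lower bound, use the clusters $\{s,s+\eps\}$ with $s$ uniform.

\section{Beyond analytic problems: regret characterization}\label{sec:general}

Let $\F$ be as in Theorem~\ref{thm:general}. For $Y\subset\F$, let $R_T^*(Y)$ be the minimax regret on $Y$ at horizon $T$. Let $H_T(Y)$ be the logarithm of the smallest size of a $(1/T)$-net of $Y$ in the sup-norm. Then
$H_T(Y)\le H_{2T}(\F)=T^{o(1)}$.

\begin{definition}\label{def:ref}
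For a continuous \emph{reference} $r:X\to[0,1]$ and a \emph{schedule} $\mathbf x\in X^T$, let
\[
\cost(\mu,r,\mathbf x)=\sum_{s=1}^T\Delta_\mu(x_s)\cdot\mathbf 1\Bigl\{\sum_{i<s}(\mu(x_i)-r(x_i))^2<1\Bigr\}.
\]
The \emph{refutation cost} of $Y$ is $\Psi_T(Y)=\sup_r\inf_p\sup_{\mu\in Y}\E_{\mathbf x\sim p}\cost(\mu,r,\mathbf x)$, where $p$ ranges over distributions on schedules. The \emph{max-min refutation exponent} is
\[
\gamma^*=\sup_{Y}\ \inf_{O}\ e(O),\qquad\text{where}\quad e(O)=\limsup_{T\to\infty}\frac{\log(1+\Psi_T(O))}{\log T}.
\]
Here $Y$ ranges over the nonempty closed subsets of $\F$, and $O$ over the nonempty relatively open subsets of $Y$.
\end{definition}

The refutation cost determines the minimax regret at every horizon, up to a factor that depends only on the entropy and $\log T$.

\begin{theorem}\label{thm:finite}
There is an absolute constant $C$ such that, for all nonempty $Y\subset\F$ and $T\ge2$,
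\[
\Psi_T(Y)\le C\log T\,\bigl(1+R_T^*(Y)\bigr)\qquad\text{and}\qquad R_T^*(Y)\le C\bigl(H_T(Y)+\log T\bigr)^2\bigl(1+\Psi_T(Y)\bigr).
\]
\end{theorem}

\subsection{The lower bound}

Take an algorithm with regret at most $R$ on $Y$, and a reference $r$. Run the algorithm on payoffs with mean $r$, and let $x_1,\ldots,x_T$ be its arms. To obtain a random schedule, repeat each arm $n=\lceil2\ln T\rceil$ times and truncate to length $T$.

Fix $\mu\in Y$ and write $d_s=r(x_s)-\mu(x_s)$. Let $\tau$ be the first $s$ with $\sum_{i\le s}d_i^2\ge1/n$, or $T$ if there is none. The cost of the schedule is at most $nS$, where $S=\sum_{s\le\tau}\Delta_\mu(x_s)\le T$. The variable $S$ is determined
by the seed and the payoffs before round $\tau$. On this data, the log-likelihood ratio of $r$ to $\mu$ equals $W+V/2$, where
\[
W=\sum_{s<\tau}d_s\zeta_s,\qquad V=\sum_{s<\tau}d_s^2<1/n,
\]
and $\zeta_s$ is the noise under $r$. Since $\E_r\exp(nW-n^2V/2)\le1$, we have $\Pr_r[W>1]\le e^{-n/2}\le1/T$. Changing measure on the event $\{W\le1\}$ gives $\E_rS\le e^{3/2}\E_\mu S+1\le5R+1$. Hence $\Psi_T(Y)\le n(5R+1)$. \qed

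\subsection{The upper bound}

Take a $(1/T)$-net of $Y$ of size $N=e^{H_T(Y)}$, and put $\beta=4\ln(NT)+2$. For $f$ in the net, let $\ell_t(f)$ be its total squared error in predicting the first $t$ payoffs. After each round, discard every surviving $f$ for which $\ell_t(f)$
exceeds the minimum over the survivors by more than $\beta$.

The algorithm proceeds in phases. Let $\mathcal V$ be the set of survivors at the start of a phase, and let $r$ be their pointwise lower median, which is continuous. Draw a schedule $\mathbf x$ whose expected cost against $r$ is at most $\Psi_T(Y)+1$
for every member of $Y$. Play its arms in order, $n=\lceil17\beta\rceil$ times each. End the phase as soon as fewer than $\frac34|\mathcal V|$ functions survive. There are at most $1+\log_{4/3}N$ phases.

Let $\mu$ be the true instance, and let $\mu_0$ be a net point within $1/T$ of it. Let $D_t(f)$ be the sum of $(f-\mu_0)^2$ over the arms played in the first $t$ rounds, and let $W_t(f)$ be the sum of $f-\mu_0$ times the noise over those rounds. Expanding the squares gives
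\[
\ell_t(f)-\ell_t(\mu_0)\ge D_t(f)-2W_t(f)-2 .
\]
The process $\exp(W_t(f)/2-D_t(f)/8)$ is a nonnegative martingale. By the maximal inequality and a union bound, with probability at least $1-1/T$ we have $W_t(f)\le D_t(f)/4+2\ln(NT)$ for all $f$ and $t$. Call such a run \emph{clean}. In a clean run
$\ell_t(f)-\ell_t(\mu_0)\ge D_t(f)/2-\beta$. So $\mu_0$ is never discarded, and every survivor has $D_t(f)\le4\beta$.

Suppose a phase of a clean run reaches the $s$-th arm of its schedule. At every arm $x$, at least half of the $f\in\mathcal V$ satisfy $|f(x)-\mu_0(x)|\ge|r(x)-\mu_0(x)|$, because $r$ is a median. So at least $|\mathcal V|/4$ of the current survivors satisfy this.
Summing $D_t(f)$ over the current survivors, we get
\[
\frac{|\mathcal V|}{4}\cdot n\sum_{i<s}(r(x_i)-\mu_0(x_i))^2\le4\beta|\mathcal V| .
\]
The sum on the left is therefore less than $1$. It follows that the gaps $\Delta_{\mu_0}$ incurred in the phase total at most $n\cdot\cost(\mu_0,r,\mathbf x)$. Given the past, this bound has expectation at most $n(\Psi_T(Y)+1)$. Replacing $\mu_0$ by $\mu$ adds at most $2$ to the
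total regret, and runs that are not clean add at most $1$. Summing over the phases completes the proof of Theorem~\ref{thm:finite}. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

Suppose some algorithm shows that the problem is $t^\gamma$-tractable, with $\gamma\ge0$. The sets $\{\mu:R_\mu(t)\le nt^\gamma\text{ for all }t\}$, $n=1,2,\ldots$, are closed and cover $\F$. Let $Y\subset\F$ be closed and nonempty. By the Baire category theorem, one of
these sets contains a nonempty relatively open $O\subset Y$. Theorem~\ref{thm:finite} gives $e(O)\le\gamma$. Hence $\gamma^*\le\gamma$.

Conversely, let $\gamma>\gamma^*$. Call a subset of $\F$ \emph{small} if it is covered by countably many sets $Y_l$ with $e(Y_l)<\gamma$. Let $O^*$ be the union of all small open subsets of $\F$. It is small, since $\F$ is separable. Suppose $Y=\F\setminus O^*$ is nonempty. Then some open
$O\subset\F$ meets $Y$ and has $e(O\cap Y)<\gamma$. But then $O$ is small, so $O\subset O^*$, a contradiction. Thus $\F$ is small.

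By Theorem~\ref{thm:finite} and the doubling trick, each $Y_l$ has an algorithm with regret $O(t^\gamma)$ uniformly on $Y_l$. By continuity the bound extends to the closure of $Y_l$, which is compact. Now apply Lemma~\ref{lem:glue}. \qed

\appendix

\section{Reduction to compact pieces: proof of Lemma~\ref{lem:glue}}\label{app:glue}

Fix a dense sequence of arms $b_1,b_2,\ldots$, and a nondecreasing sequence of positive integers $n_s\to\infty$ with $n_s^2\log(s+1)=O(f(s))$. The algorithm interleaves \emph{tests} with \emph{main rounds}. Before the $s$-th main round, it tests each of
$b_1,\ldots,b_{n_s}$ until that arm has been tested $\lceil n_s\ln(s+1)\rceil$ times in total. It then finds the least $l'$ such that some member of $P_{l'}$ is within $n_s^{-1/4}$ of the test averages at all these arms, taking $l'=1$ if there is none. It gives the main
round to $\A_{l'}$. Each $\A_{l'}$ sees only its own rounds.

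Let $l$ be the least index with $\mu\in P_l$. The probability that some test average at step $s$ is off by more than $n_s^{-1/4}$ is at most $2n_s(s+1)^{-\sqrt{n_s}/2}$. This is summable in $s$, because $n_s\to\infty$.

The set $P_1\cup\cdots\cup P_{l-1}$ is compact and does not contain $\mu$. So there are $n$ and $\eta>0$ such that each of its members differs from $\mu$ by more than $\eta$ at one of $b_1,\ldots,b_n$. Once $n_s\ge n$ and $2n_s^{-1/4}\le\eta$, accurate averages force the choice
$l'=l$. Thus the expected number of main rounds given to other algorithms is finite.

By time $t$ there have been $O(f(t))$ tests, and $\A_l$ has made at most $t$ moves. We may generate the noise for $\A_l$ from a separate sequence. Since gaps are nonnegative, its moves then contribute at most its own regret in $t$ rounds. \qed

\section{KL-divergence techniques}\label{app:KL}

We use three standard facts~\cite{LS}. First, the KL-divergence between the laws of a history under $\mu$ and under $\mu'$ is $\frac12\E_\mu\sum_s(\mu(x_s)-\mu'(x_s))^2$. The sum is over the rounds whose payoffs the history includes, and the history may be
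cut at a bounded stopping time. Second, Pinsker's inequality states that $|P(E)-P'(E)|\le\sqrt{\mathrm{KL}(P;P')/2}$. Third, the Bretagnolle--Huber inequality states that $P(E)+P'(E^c)\ge\frac12e^{-\mathrm{KL}(P;P')}$.

\begin{proof}[Proof of Lemma~\ref{lem:cluster}]
Put $A=\min(t\delta,1/\lambda)/N^2$. Let $\tau$ be the first round with $\sum_{s\le\tau}G(x_s)\ge A$. Since $G\ge\delta$, we always have $\tau\le t$. Let $P_i$ be the law under $\mu_i$ of the history up to the choice of $x_\tau$, excluding the payoff of that round. Then
\[
\mathrm{KL}(P_1;P_i)\le\frac\lambda2\,\E_{\mu_1}\sum_{s<\tau}G(x_s)\le\frac{\lambda A}2\le\frac1{2N^2}.
\]
So $P_1$ and $P_i$ differ by at most $1/(2N)$ on any event.

At least one of the events $E_i=\{\sum_{s\le\tau}\Delta_{\mu_i}(x_s)\ge A/N\}$ always occurs. Hence $P_1(E_i)\ge1/N$ for some $i$. For this $i$ we get $P_i(E_i)\ge1/(2N)$, and therefore $R_{\mu_i}(t)\ge A/(2N^2)$.
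\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:log}]
The gap of arm $x$ is $(x-\theta)^2$, and $\mu_\theta(x)-\mu_0(x)=2\theta x$. So the KL-divergence between the $t$-round histories under $0$ and under $\theta$ equals $2\theta^2R_0(t)$. Let $E$ be the event that at least half of the first $t$ arms are at least $\theta/2$. Then
\[
R_0(t)+R_\theta(t)\ge\frac{t\theta^2}{8}\bigl(P_0(E)+P_\theta(E^c)\bigr)\ge\frac{t\theta^2}{16}\,e^{-2\theta^2R_0(t)} .
\]
Suppose $R_0(t)\le C\ln t$ for all $t\ge2$. Choose $\theta>0$ with $2\theta^2C\le\frac12$. Then $R_\theta(t)=\Omega(\sqrt t)$.
\end{proof}

\section{Stratification: proof of Lemma~\ref{lem:strata}}\label{app:strata}

We call a set or a map \emph{definable} if it is globally subanalytic, that is, definable in the o-minimal structure $\R_{\mathrm{an}}$. We use the following standard facts~\cite{vdD,DM}.
\begin{itemize}
\item Compact subanalytic sets are definable, and so are the restrictions to them of functions analytic on a neighborhood. Anything obtained from definable objects by a first-order formula over the ordered field $\R$ is definable.
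\item Every definable surjection has a definable right inverse. Every definable set has finitely many connected components.
\item \emph{Cell decomposition.} Given a definable map on a definable set, the set has a finite partition into analytic cells on each of which the map is analytic. A cell is a connected definable analytic manifold, and projection onto some subset of the coordinates (its \emph{free} coordinates)
maps it analytically and diffeomorphically onto an open set. The first coordinate is either free or constant on the cell.
\item The dimension of a finite union of definable sets is the largest of their dimensions. A definable subset of a cell that has empty interior in the cell has smaller dimension than the cell.
\end{itemize}

We need one finiteness statement. Its first application below is a known identifiability principle; compare~\cite{Sontag}.

\begin{lemma}\label{lem:noether}
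Let $W$ be definable. Consider a family of definable functions on $W$, each of which extends analytically to a neighborhood of $W$. If the family has no common zero in $W$, then some finite subfamily has none.
\end{lemma}

\begin{proof}
Use induction on $\dim W$, the case $W=\emptyset$ being trivial. Partition $W$ into analytic cells. For each cell, choose a function from the family that is nonzero at some point of the cell. By the identity theorem, its zero set has empty interior in that cell. So the common zero
set of the chosen functions has smaller dimension than $W$. Apply the induction hypothesis to that set.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strata}]
Apply Lemma~\ref{lem:noether} to $W=\{(\theta,\theta')\in\Theta^2:\mu_\theta\ne\mu_{\theta'}\}$ and the functions $\mu_\theta(x)-\mu_{\theta'}(x)$, $x\in X$. We obtain arms $b_1,\ldots,b_n$ whose payoffs determine the instance. So the definable set
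\[
Y=\{(\mu_\theta^*,\mu_\theta(b_1),\ldots,\mu_\theta(b_n)):\theta\in\Theta\}\subset\R^{1+n}
\]
is in bijection with $\F$. Let $\pi:Y\to\Theta$ be a definable right inverse of the map from $\Theta$ onto $Y$. We show by induction on the dimension that every definable $Y'\subset Y$ is a finite disjoint union of strata.

Partition $Y'$ into analytic cells on which $\pi$ is analytic, and fix one cell. Let $u$ be its first coordinate, and let $v$ list its other free coordinates. Let $U$ be the range of $(u,v)$ on the cell. It is an open definable subset of $\R\times\R^m$ if $u$ is free, and of $\{u_0\}\times\R^m$ otherwise.
Composing the inverse of the projection with $\pi$ gives a definable chart $\sigma:U\to\Theta$. By the definition of $Y$, this chart satisfies (i).

Next we show that $\ord$ takes finitely many values on $U$. Let $W'$ be the set of $((u,v),x)\in U\times X$ such that $F((u,\cdot),x)$ does not vanish identically near $v$. This set is definable. The derivatives $\partial_v^\alpha F$ are definable, and by analyticity they have no common zero in $W'$.
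By Lemma~\ref{lem:noether}, finitely many of them have none. Hence the finite orders of vanishing are bounded, uniformly in $z$ and $x$, and $\ord$ takes finitely many values. Each set $\{z:\ord(z)\ge l\}$ is definable, so the level sets of $\ord$ are definable as well.

Restrict $\sigma$ to the interior of each level set, when that interior is nonempty. These restrictions satisfy (i) and (ii). They satisfy (iii) because their slices are definable. The rest of $U$ is a finite union of definable sets with empty interior, so it corresponds to a subset of the cell of smaller dimension. The
union of these remainders over all cells has smaller dimension than $Y'$, and the induction hypothesis applies to it.
\end{proof}

\end{document}
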